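\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spann}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Bifurcations in periodic integrodifference equations in $C(\Omega)$:\\ Global reduction to a scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A population that grows and then disperses over a habitat $\Omega$ once per generation is commonly modeled by an integrodifference equation (IDE)
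\begin{equation}\tag{$\Delta_\alpha$}\label{deq}
 u_{t+1}=\cF_t(u_t,\alpha),\qquad
 \cF_t(u,\alpha):=\int_\Omega k_t(\cdot,y,\alpha)\,g_t(y,u(y),\alpha)\dd\mu(y),
\end{equation}
see \cite{KS,Lu}. Seasons make the kernels $k_t$ and the growth functions $g_t$ periodic in $t$, say with period $\theta$. One wants to know how the periodic solutions depend on the real parameter $\alpha$.

Aarset and P\"otzsche \cite[Thms.~4.2 and 4.4]{AP} proved fold and crossing curve bifurcation theorems for a wide class of such equations. They assume that the critical Floquet multiplier $1$ is simple, and they impose conditions on several integrals of the critical eigenfunctions. Their stability statements also exclude further multipliers on the unit circle. All conclusions are local.

This paper removes these hypotheses, and the restriction to a neighborhood, when $\Omega\subset\R$, growth is nondecreasing and the kernels are positive and totally nonnegative. The Laplace and Gau{\ss} kernels and their Nystr\"om discretizations are examples. We also show that the condition on the kernel is the right one.
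\begin{itemize}
\item \emph{Global reduction} (Thm.~\ref{main}). The periodic solutions of all periods, for all parameters, are the zeros of a single function $B(s,\alpha)$ of two real variables, which is as smooth as the equation. Here $s$ is the density at the left end of the habitat. All Floquet multipliers are positive and simple.
\item \emph{Stability} (Cor.~\ref{morse}). The sign of $\partial_sB$ decides the exchange of stability at every bifurcation, however degenerate. Neighboring hyperbolic solutions have Morse indices differing by exactly one, and boundary values tell which is larger.
\item \emph{Global branches} (Thm.~\ref{branch}). If the Morse index changes by $n$ along a branch, then $2n$ global continua bifurcate from it. No transversality is needed, and $n$ may be even.
\item \emph{Sharpness} (Cor.~\ref{iff}). Among positive kernels with positive principal minors on an interval, total nonnegativity is \emph{necessary and sufficient} for the simplicity hypothesis of \cite{AP} to be superfluous, and for a scalar description of the solutions to exist. On circles and planar domains no such kernel has either property.
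\end{itemize}
In the full generality of \cite{AP}, including systems and arbitrary habitats, we moreover give a global form of the crossing curve theorem under weaker assumptions (Thm.~\ref{cross}).

\subsection{Bifurcations and total positivity}
The local results of \cite{AP} rest on \cite{CR,LSW}. Local reduction by a bordered operator is standard \cite{Go}. Global alternatives along a known branch are due to Rabinowitz \cite{Ra}, who also treats stationary equations with oscillation kernels, and to Dancer \cite{Da}. The degree count in Thm.~\ref{cross} is a variant of their method; see \cite{LS,Ma} for related balance formulas.

The spectral theory of oscillation kernels goes back to Kellogg, Gantmacher and Krein \cite{GK,Pi96}. For irreducible totally nonnegative matrices, simplicity of the nonzero eigenvalues is shown in \cite{FGJ}. Finite-dimensional totally positive periodic systems entrain to the period of the forcing \cite{AMG}. Parts (b) and (c) of Cor.~\ref{morse} are modeled on results for equilibria of scalar parabolic equations \cite{BF,FR}, where a shooting method for an ordinary differential equation is available.

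An IDE has in general no associated differential equation. Our main step is to construct a shooting method nonetheless. We add a point source at the right end of the habitat and prescribe the value at the left end. The determinant of this problem is a corner Fredholm minor. By a sign computation familiar from oscillation matrices \cite{GK}, it is bounded below independently of the state. The resulting global reduction and its converse appear to be new.

\subsection{Contents}
Sect.~\ref{sec2} treats linear equations, and Sect.~\ref{sec3} proves the reduction. Sect.~\ref{sec4} contains the bifurcation results and the converse. In Sect.~\ref{sec5} we obtain global branches for periodic Beverton--Holt equations. The classical results we use are stated as (A1)--(A7) in App.~\ref{appA}.

\subsection{Notation}
The habitat $\Omega$ is a compact metric space, $\mu$ is a finite Borel measure with support $\Omega$, and $C(\Omega)$ carries the maximum norm. We write $N(\cdot)$ and $R(\cdot)$ for null space and range, $\iota$ for the imaginary unit, and $\delta_x$ for the Dirac measure. For $n$-tuples $x,y$ put
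$$k\binom{x}{y}:=\det\bigl(k(x_i,y_j)\bigr)_{i,j=1}^n.$$
A kernel on ordered sets is \emph{totally nonnegative} (TN) if $k\binom xy\ge0$ for all $n$ and all increasing $x,y$.

The \emph{period map} is $\Pi(\cdot,\alpha):=\cF_{\theta-1}(\cdot,\alpha)\circ\dots\circ\cF_0(\cdot,\alpha)$. A $\theta$-periodic solution $\phi$ is identified with the fixed point $\phi_0$ of $\Pi(\cdot,\alpha)$, and $\Sigma$ is the set of all pairs $(\phi_0,\alpha)$. The \emph{Floquet multipliers} of $\phi$ are the nonzero eigenvalues of $D_1\Pi(\phi_0,\alpha)$. The solution is \emph{hyperbolic} if none has modulus $1$. Its \emph{Morse index} $m_*(\phi)$ counts those of modulus $>1$ with algebraic multiplicity.

\section{Periodic linear equations}\label{sec2}

\subsection{Fredholm determinants}
Let $k_0,\dots,k_{\theta-1}$ be continuous kernels and $\nu_0,\dots,\nu_{\theta-1}$ finite nonnegative Borel measures on $\Omega$. Define operators on $C(\Omega)$ by
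\begin{equation}\label{defT}
 K_tv:=\int_\Omega k_t(\cdot,y)v(y)\dd\nu_t(y),\qquad T:=K_{\theta-1}\cdots K_0.
\end{equation}
Then $T$ has a continuous kernel $\kappa$ with respect to $\nu_0$. By (A1) and (A2), its Fredholm determinant is $D(z)=\sum_{n\ge0}(-z)^ne_n$, where
\begin{equation}\label{en}
 e_n=\frac1{(n!)^\theta}\int\prod_{t=0}^{\theta-1}k_t\binom{y^{t+1}}{y^t}\dd\nu_0^n(y^0)\cdots\dd\nu_{\theta-1}^n(y^{\theta-1}),\qquad y^\theta:=y^0 .
\end{equation}
Thus $D$ is invariant under cyclic permutations of the factors. By Hadamard's inequality, weak$^*$ convergence of the measures implies locally uniform convergence of $D$.

The operator $W_z:=D(z)(I-zT)^{-1}$ is entire in $z$. Given $f\in C(\Omega)$, adjoin a new point $b^+$ to $\Omega$, put $\kappa(x,b^+):=f(x)$, and denote the extended kernel by $[T|f]$. Then (A1) reads
\begin{equation}\label{minor}
 (W_zf)(x)=\sum_{n\ge0}\frac{(-z)^n}{n!}\int_{\Omega^n}\kappa\binom{x,\;y_1,\dots,y_n}{b^+,y_1,\dots,y_n}\dd\nu_0^n(y).
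\end{equation}

\subsection{Totally nonnegative kernels}
Now let $\Omega\subset\R$, $a:=\min\Omega$, $b:=\max\Omega$ and $b^+>b$. Suppose that all $k_t$ are positive and TN, and put $h:=k_{\theta-1}(\cdot,b)$. The measures remain arbitrary.

\begin{lemma}[corner estimate]\label{corner}\
\begin{itemize}
\item[(a)] $[T|h]$ is TN. So is $[T'T|T'h]$ for any further product $T'$ of the same kind.
\item[(b)] If $[T|f]$ is TN, then $(W_zf)(a)\ge f(a)$ for all $z\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Setting $k_{\theta-1}(x,b^+):=k_{\theta-1}(x,b)$ repeats the last column and preserves total nonnegativity. This settles $\theta=1$. For $\theta>1$, extend the TN kernel of $K_{\theta-2}\cdots K_0$ to $(\Omega\cup\{b^+\})^2$ by $1$ at $(b^+,b^+)$ and by $0$ at the other new points. The extension is TN. Composing the two extended kernels with respect to $\nu_{\theta-1}+\delta_{b^+}$ gives $[T|h]$. Both claims now follow from (A2).

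(b) The integrands in \eqref{minor} are symmetric in the $y_j$ and vanish if two of them coincide. Moving the column $b^+$ to the last position produces the factor $(-1)^n$. Hence
$$(W_zf)(a)=f(a)+\sum_{n\ge1}z^n\int_{y_1<\dots<y_n}\kappa\binom{a,y_1,\dots,y_n}{y_1,\dots,y_n,b^+}\dd\nu_0^n(y).$$
In each determinant both tuples are nondecreasing, so all terms are nonnegative.
\end{proof}

\begin{prop}[Floquet spectrum]\label{lin}\
\begin{itemize}
\item[(a)] The nonzero eigenvalues of $T$ are positive and algebraically simple. We list them as $\lambda_0>\lambda_1>\cdots$.
\item[(b)] An eigenfunction $\xi$ for $\lambda_i$ satisfies $(-1)^i\xi(a)\xi(b)>0$.
\item[(c)] If $w-Tw=\gamma h$ with $\gamma\in\R$, then $(w,\gamma)$ is a multiple of $(W_1h,D(1))$. The operator
$$L_T(w,\gamma):=(w-Tw-\gamma h,\;w(a))$$
is invertible on $C(\Omega)\times\R$.
\item[(d)] If $T'=K_{j-1}\cdots K_0$ with $0<j<\theta$, then $\xi(a)\,(T'\xi)(a)>0$ for $\xi$ as in (b).
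\end{itemize}
\end{prop}
\begin{proof}
(I) Keep $\kappa$ fixed and approximate $\nu_0$ weak$^*$ by finitely supported measures. For these, $D(z)=\det(I-zM)$ with a TN matrix $M$, so all zeros are positive by (A3). By Hurwitz's theorem and $D(0)=1$, this remains true in the limit.

(II) Let $z_0$ be a zero of $D$ of order $p$, and put $\xi:=W_{z_0}h$. Then $(I-z_0T)\xi=D(z_0)h=0$, and $\xi(a)\ge h(a)>0$ by Lemma~\ref{corner}. Thus $(I-zT)^{-1}=W_z/D(z)$ has a pole of order $p$ at $z_0$. The order of the pole is the length of the longest Jordan chain, while $p$ is the algebraic multiplicity. So there is only one chain, and $\xi$ spans the eigenspace. In particular no eigenfunction vanishes at $a$. Reflecting $\Omega$ shows the same at $b$.

(III) Extend $[T|h]$ by a row $b^+$ that repeats the row $b$, and use the measure $\nu_0+\delta_{b^+}$. The new kernel is TN. By \eqref{minor}, its Fredholm determinant is
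$$\tilde D(z)=D(z)-z(W_zh)(b),$$
and as in (I) it has only positive zeros. Let $n(r)$ and $\tilde n(r)$ count the zeros of $D$ and $\tilde D$ in $(0,r)$ with multiplicity. If $\nu_0$ is finitely supported, the matrix for $D$ arises from that for $\tilde D$ by deleting the last row and column. So (A3) gives
\begin{equation}\label{inter}
 n(r)\le\tilde n(r)\le n(r)+1.
\end{equation}
By Hurwitz's theorem, \eqref{inter} holds for general $\nu_0$ whenever $D(r)\tilde D(r)\ne0$.

Since $\tilde D(z_0)=-z_0\xi(b)\ne0$, the function $\tilde n$ is constant near $z_0$. Put $i:=n(z_0)$. Applying \eqref{inter} on both sides of $z_0$ gives $i+p\le\tilde n(z_0)\le i+1$. Hence $p=1$ and $\sgn\tilde D(z_0)=(-1)^{i+1}$, that is, $\sgn\xi(b)=(-1)^i$. This proves (a) and (b).

(IV) If $D(1)\ne0$, the first claim in (c) is clear. If $D(1)=0$, applying $W_1$ to $w-Tw=\gamma h$ gives $\gamma W_1h=0$. So $\gamma=0$, and $w$ is a multiple of $W_1h$ by (II). As $(W_1h)(a)>0$, the operator $L_T$ is injective. It is a compact perturbation of the identity and hence invertible.

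(V) Write $T=T''T'$ and let $\widehat W_z$ belong to $T'T''$. Both products have the determinant $D$, so $T'W_z=\widehat W_zT'$. The kernel $[T'T''|T'h]$ is TN by Lemma~\ref{corner}(a). For $\xi=W_{z_0}h$ we therefore get
$$(T'\xi)(a)=(\widehat W_{z_0}T'h)(a)\ge(T'h)(a)\ge0 .$$
Finally, $T'\xi$ is an eigenfunction of $T'T''$ for $1/z_0$, so it does not vanish at $a$.
\end{proof}

\section{Periodic integrodifference equations}\label{sec3}

Let $\Omega\subset\R$ with endpoints $a,b$ as above, let $A\subseteq\R$ be an open interval, and let $m\ge1$. We impose the following \textbf{standing assumptions} on the $\theta$-periodic equation \eqref{deq}:
\begin{itemize}
\item[$(H_1)$] $k_t:\Omega\times\Omega\times A\to(0,\infty)$ and its $\alpha$-derivatives up to order $m$ are continuous, and each $k_t(\cdot,\cdot,\alpha)$ is TN.
\item[$(H_2)$] $g_t:\Omega\times\R\times A\to\R$ and its derivatives up to order $m$ in the last two variables are continuous. For each $\alpha$, the function $D_2g_t(\cdot,\cdot,\alpha)$ is nonnegative and bounded.
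\end{itemize}
Then $\Pi$ is of class $C^m$. Put $h_\alpha:=k_{\theta-1}(\cdot,b,\alpha)$.

Let $u_t,\bar u_t$ be the solutions starting at $u,\bar u$ at time $0$. We write $T[u,\bar u]$ for the operator \eqref{defT} with $\nu_t=q_t\mu$, where
$$q_t(y):=\int_0^1D_2g_t\bigl(y,u_t(y)+\tau(\bar u_t(y)-u_t(y)),\alpha\bigr)\dd\tau\ge0 .$$
It is symmetric in $u,\bar u$, depends norm-continuously on $(u,\bar u,\alpha)$, and satisfies
\begin{equation}\label{mv}
 \Pi(\bar u,\alpha)-\Pi(u,\alpha)=T[u,\bar u](\bar u-u),\qquad T[u,u]=D_1\Pi(u,\alpha).
\end{equation}

\begin{theorem}[global reduction]\label{main}
Suppose $(H_1$--$H_2)$. For each $(s,\alpha)\in\R\times A$ there is exactly one pair $V=V(s,\alpha)\in C(\Omega)$, $B=B(s,\alpha)\in\R$ with
\begin{equation}\label{shoot}
 V-\Pi(V,\alpha)=B\,h_\alpha,\qquad V(a)=s.
\end{equation}
The functions $V$ and $B$ are of class $C^m$, and the following hold:
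\begin{itemize}
\item[(a)] Every periodic solution of \eqref{deq} has period $\theta$. Its Floquet multipliers are positive and algebraically simple.
\item[(b)] The map $(\phi_0,\alpha)\mapsto(\phi_0(a),\alpha)$ is a homeomorphism from $\Sigma$ onto $B^{-1}(0)$. Its inverse is given by $\phi_0=V(s,\alpha)$.
\item[(c)] Such a solution is hyperbolic if and only if $\partial_sB(s,\alpha)\ne0$. In this case
$$\sgn\partial_sB(s,\alpha)=(-1)^{m_*(\phi)}.$$
\item[(d)] Let $\Lambda_i(s,\bar s,\alpha)$, $i\ge0$, be the nonzero eigenvalues of $T[V(s,\alpha),V(\bar s,\alpha)]$ in decreasing order, completed by zeros. These functions are continuous. For $s\ne\bar s$, one has $B(\bar s,\alpha)=B(s,\alpha)$ if and only if $\Lambda_i(s,\bar s,\alpha)=1$ for some, necessarily unique, $i$.
\end{itemize}
\end{theorem}
One can read $B(s,\alpha)$ as the number of propagules that must be added at $b$, once per period, to sustain a periodic state with density $s$ at $a$.
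\begin{proof}
(I) Fix $\alpha$ and consider the map
$$\Psi_\alpha(u,c):=(u-\Pi(u,\alpha)-ch_\alpha,\;u(a))$$
on $C(\Omega)\times\R$. Its derivative is $L_{T[u,u]}$, which is invertible by Prop.~\ref{lin}(c). We claim that the inverses are uniformly bounded.

Otherwise there are operators $T_n=T[u^n,u^n]$ and unit vectors $(w_n,\gamma_n)$ with $L_{T_n}(w_n,\gamma_n)\to0$. By $(H_2)$, the associated measures $\nu_t^n$ have bounded mass. Hence the functions $T_nw_n$ are bounded and equicontinuous. Along a subsequence we get $\gamma_n\to\gamma$, $w_n\to w$ uniformly, and $\nu_t^n\to\nu_t$ weak$^*$. If $v_n\to v$ uniformly, then $K_t^nv_n\to K_tv$ pointwise, and by equicontinuity also uniformly. So $T_nw_n\to Tw$, where $T$ belongs to the limit measures. Thus the unit vector $(w,\gamma)$ lies in $N(L_T)$, contradicting Prop.~\ref{lin}(c).

By (A5), $\Psi_\alpha$ is bijective, and $(V,B):=\Psi_\alpha^{-1}(0,s)$ is the unique solution of \eqref{shoot}. The implicit function theorem shows that it is $C^m$ in $(s,\alpha)$. A fixed point $\phi_0$ solves \eqref{shoot} with $B=0$ and $s=\phi_0(a)$. This gives (b).

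(II) Subtract the equations \eqref{shoot} for $\bar s$ and $s$, and use \eqref{mv}. With $T=T[V(s,\alpha),V(\bar s,\alpha)]$, Prop.~\ref{lin}(c) yields
\begin{equation}\label{secant}
 \frac{B(\bar s,\alpha)-B(s,\alpha)}{\bar s-s}=\frac{D(1)}{(W_1h_\alpha)(a)} .
\end{equation}
Differentiating \eqref{shoot} gives the same formula for $\partial_sB$, with $\bar s=s$. The denominator on the right is positive. By Prop.~\ref{lin}(a), $D(1)$ vanishes exactly when some $\Lambda_i$ equals $1$. Otherwise its sign is $(-1)^{\#\{i:\Lambda_i>1\}}$. Ordered eigenvalues of compact operators with nonnegative spectrum depend continuously on the operator. This proves (c) and (d).

(III) Let $\phi$ have period $l\theta$ with $l\ge2$. Put $w^j:=\phi_{(j+1)\theta}-\phi_{j\theta}$ and $T_j:=T[\phi_{j\theta},\phi_{(j+1)\theta}]$, so that $w^{j+1}=T_jw^j$. If one $w^j$ vanishes, all do. Otherwise $w^0$ is an eigenfunction of $T_{l-1}\cdots T_0$ for the eigenvalue $1$. By Prop.~\ref{lin}(b) and (d), applied with period $l\theta$, the numbers $w^0(a),\dots,w^{l-1}(a)$ are nonzero and have the same sign. But their sum is zero. So $\phi$ has period $\theta$, and Prop.~\ref{lin}(a) completes (a).
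\end{proof}

For distinct periodic solutions $\phi,\psi$ of \eqref{deq}, we call the index $i$ in (d) their \emph{nodal index} $z(\phi,\psi)$. The difference $\psi_0-\phi_0$ is an eigenfunction of $T[\phi_0,\psi_0]$ for $\Lambda_i=1$. So Prop.~\ref{lin}(b) gives
\begin{equation}\label{parity}
 \sgn\bigl[(\psi_0(a)-\phi_0(a))(\psi_0(b)-\phi_0(b))\bigr]=(-1)^{z(\phi,\psi)} .
\end{equation}
Suppose $\Omega=[a,b]$ carries Lebesgue measure, $D_2g_t>0$, and the kernels have positive principal minors. Then $z(\phi,\psi)$ is the number of sign changes of $\psi_0-\phi_0$, by (A2) and (A7).

\begin{remark}[other right-hand sides]
(1) Suppose a growth step follows dispersal, so that $u_{t+1}(x)=G_t(x,\cF_t(u_t,\alpha)(x),\alpha)$. Then $v_{t+1}:=\cF_t(u_t,\alpha)$ solves \eqref{deq} with growth function $g_t(y,G_{t-1}(y,z,\alpha),\alpha)$. The theorem applies if this function satisfies $(H_2)$.

(2) A nondecreasing growth function defined only on an interval, or with unbounded derivative, can be modified outside a compact subinterval. So assertion (a) and the injectivity in (b) hold for it as well.
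\end{remark}

\section{Bifurcations in periodic integrodifference equations}\label{sec4}

\subsection{Fold and crossing curve bifurcation}
In this subsection we drop $(H_1$--$H_2)$ and admit all equations treated in \cite[Sect.~4]{AP}. These are systems with
$$\cF_t(u,\alpha)(x)=G_t\Bigl(x,\int_\Omega f_t(x,y,u(y),\alpha)\dd\mu(y),\alpha\Bigr)$$
on $X=C(\Omega,\R^d)$, over any compact metric space $\Omega$. We only use that $\Pi$ is $C^m$, $m\ge1$, on an open subset of $X\times\R$ and is locally compact. The latter follows from the Arzel\`a--Ascoli theorem.

Let $(u^*,\alpha^*)\in\Sigma$ and $\Xi:=D_1\Pi(u^*,\alpha^*)$, and assume
\begin{equation}\label{simple}
 N(I-\Xi)=\spann\{\xi\},\qquad\xi\ne0 .
\end{equation}
This is the hypothesis $(B_2)$ of \cite{AP}. Choose $h\notin R(I-\Xi)$ and $\ell,\eta\in X'$ with $\ell(\xi)=\eta(h)=1$ and $\eta\circ(I-\Xi)=0$. Then
$$\Psi(u,c,\alpha):=(u-\Pi(u,\alpha)-ch,\;\ell(u),\;\alpha)$$
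is a diffeomorphism near $(u^*,0,\alpha^*)$. The equation $\Psi(V,B,\alpha)=(0,s,\alpha)$ defines $V$ and $B$ near $p^*:=(\ell(u^*),\alpha^*)$, and we identify the nearby points of $\Sigma$ with the zeros of $B$.

Let $\Phi$ be the transition operator of the variational equation along the solution $\phi^*$ through $u^*$. The bifurcation indicators of \cite{AP} are
$$g_{ij}=\sum_{t=0}^{\theta-1}\eta\Bigl(\Phi(\theta,t+1)\,D_1^iD_2^j\cF_t(\phi_t^*,\alpha^*)\,[\Phi(t,0)\xi]^i\Bigr).$$
For $m\ge2$, differentiate $V-\Pi(V,\alpha)=Bh$ at $p^*$ and apply $\eta$. This gives $\partial_sV=\xi$ and
$$\partial_sB=0,\qquad\partial_\alpha B=-g_{01},\qquad\partial_s^2B=-g_{20}.$$
If all $D_2\cF_t(\phi^*_t,\alpha^*)$ vanish, then $\partial_\alpha V=0$, and moreover $\partial_s\partial_\alpha B=-g_{11}$ and $\partial_\alpha^2B=-g_{02}$.

So the fold theorem \cite[Thm.~4.2]{AP} is the case $\partial_\alpha B\ne0$. The assumptions of the crossing curve theorem \cite[Thm.~4.4]{AP} give $\nabla B=0$ and $\det\nabla^2B=-g_{11}^2<0$. Under $(H_1$--$H_2)$, condition \eqref{simple} holds at every nonhyperbolic solution. The same formulas then hold for the global function $B$ of Thm.~\ref{main}, with $\ell(u)=u(a)$ and $h=h_{\alpha^*}$.

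For small $r>0$, let $\Sigma_r$ be $\Sigma$ with the zeros of $B$ in the open disk $|p-p^*|<r$ removed.

\begin{theorem}[global crossing curve bifurcation]\label{cross}
Assume \eqref{simple} and let $r>0$ be sufficiently small.
\begin{itemize}
\item[(a)] Suppose $B$ has finitely many zeros on the circle $|p-p^*|=r$. Give a zero the sign $\varepsilon=+1$ if $B$ passes there from negative to positive values counterclockwise, $\varepsilon=-1$ in the opposite case, and $\varepsilon=0$ otherwise. Then the signs of the zeros in any compact component of $\Sigma_r$ sum to $0$.
\item[(b)] Suppose $m\ge2$, $\nabla B(p^*)=0$ and $\det\nabla^2B(p^*)<0$, so that $\Sigma$ locally consists of two crossing curves \cite{LSW}. Then each of the four half-branches continues into a component of $\Sigma_r$ that is not compact or contains a half-branch of the \emph{other} curve.
\end{itemize}
\end{theorem}
\begin{proof}
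(a) Choose $\epsilon>0$ such that $\epsilon\|V(p)-u^*\|\le\frac12|p-p^*|$ near $p^*$, and set
$$\rho(u,\alpha):=\max\{|(\ell(u),\alpha)-p^*|,\ \epsilon\|u-u^*\|\}.$$
For small $r$ we have $\Sigma_r=\Sigma\cap\{\rho\ge r\}$. Near the solutions on the circle, $\rho$ equals the first term of the maximum.

Let $\mathcal C$ be a compact component of the locally compact space $\Sigma_r$. By (A6) it lies in a compact, relatively open set $\mathcal K\subseteq\Sigma_r$ that contains no further zeros on the circle. Choose a bounded open set $O\supset\mathcal K$ with $\bar O\cap\Sigma_r=\mathcal K$, such that $\Pi$ is defined and compact on $\bar O$. For $\tau\ge r$, the map
$$F_\tau(u,\alpha):=(u-\Pi(u,\alpha),\;\rho(u,\alpha)-\tau)$$
has no zeros on $\partial O$. For large $\tau$ it has none in $O$. So the Leray--Schauder indices of the zeros of $F_r$ in $O$ sum to $0$. These zeros are the points of $\mathcal C$ on the circle.

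At each of them, $F_r$ has the same index, up to a fixed sign, as
$$(u,c,\alpha)\mapsto(u-\Pi(u,\alpha)-ch,\;c,\;\rho(u,\alpha)-r).$$
The diffeomorphism $\Psi$ has constant index $\pm1$ near $(u^*,0,\alpha^*)$. In the coordinates $(v,p)=\Psi(u,c,\alpha)$ the last map becomes $(v,\,c(v,p),\,|p-p^*|-r)$, with $c(0,p)=B(p)$. By the product and reduction properties of the degree \cite{De}, the index is, up to a fixed sign, the Brouwer index of $p\mapsto(B(p),|p-p^*|-r)$. Polar coordinates show that this is $\varepsilon$, again up to a fixed sign.

(b) On small circles $B$ has exactly four zeros, one on each half-branch, and their signs alternate. The two halves of one curve therefore have equal signs. Now apply (a).
\end{proof}

\subsection{Exchange of stability}
We return to $(H_1$--$H_2)$ and order the periodic solutions of \eqref{deq} by their values $\phi_0(a)$.

\begin{corollary}[Morse indices]\label{morse}\
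\begin{itemize}
\item[(a)] Near any nonhyperbolic point of $\Sigma$ with Morse index $i$, a hyperbolic solution has Morse index $i$ if $(-1)^i\partial_sB>0$, and $i+1$ otherwise.
\item[(b)] If $\psi$ is the immediate successor of $\phi$ and both are hyperbolic, then
$$m_*(\psi)=m_*(\phi)+(-1)^{m_*(\phi)}\sgn\bigl(\psi_0(b)-\phi_0(b)\bigr).$$
\item[(c)] Let all $g_t(\cdot,\cdot,\alpha)$ be bounded. For each periodic solution $\phi$ and each $i<m_*(\phi)$, there are periodic solutions $\psi^\pm$ on both sides of $\phi$ with $z(\phi,\psi^\pm)=i$. A first and a last periodic solution exist, and both have Morse index $0$.
\end{itemize}
\end{corollary}
If growth is bounded and all periodic solutions are hyperbolic, their order at the two ends of the habitat thus determines all Morse indices.
\begin{proof}
(a) At the critical point the multiplier $\lambda_i=1$ is simple, and no other lies on the unit circle. So the nearby indices are $i$ or $i+1$, and Thm.~\ref{main}(c) gives their parity.

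(b) Suppress $\alpha$, and put $s:=\phi_0(a)$, $\bar s:=\psi_0(a)$, $i:=z(\phi,\psi)$. For $r\in[s,\bar s)$, no $\Lambda_j(s,r)$ equals $1$, by hyperbolicity and Thm.~\ref{main}(d). So exactly $m_*(\phi)$ of them exceed $1$. At $r=\bar s$, exactly $i$ of them exceed $1$ and exactly one equals $1$. Hence $m_*(\phi)\in\{i,i+1\}$, and likewise $m_*(\psi)\in\{i,i+1\}$.

At consecutive simple zeros, $\partial_sB$ has opposite signs, so the two indices differ. Therefore $m_*(\psi)-m_*(\phi)=(-1)^{m_*(\phi)+i}$, and \eqref{parity} yields the formula.

(c) Since $\Pi$ is bounded, \eqref{shoot} gives $V(r)=B(r)h_\alpha+O(1)$ and $B(r)=r/h_\alpha(a)+O(1)$. So the zero set of $B$ is nonempty and compact. Let $s=\phi_0(a)$. As $r\to\pm\infty$, both $w:=\pm(V(r)-V(s))$ and $\gamma:=\pm B(r)$ become strictly positive. The positive operator $T=T[V(s),V(r)]$ then satisfies $Tw=w-\gamma h_\alpha<w$, which implies $\Lambda_0(s,r)<1$.

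For $i<m_*(\phi)$ we have $\Lambda_i(s,s)>1$. Hence $\Lambda_i(s,\cdot)$ attains the value $1$ on both sides of $s$, and Thm.~\ref{main}(d) provides $\psi^\pm$. In particular, the two extreme solutions cannot have positive Morse index.
\end{proof}

\subsection{Global bifurcation from a branch}
Let $\phi(\alpha)$, $\alpha\in A$, be a continuous branch of periodic solutions with multipliers $\lambda_i(\alpha)$, completed by zeros. Put $\sigma(\alpha):=\phi(\alpha)_0(a)$, and define
$$Z_i^\pm:=\{(r,\alpha)\in[0,\infty)\times A:\ \Lambda_i(\sigma(\alpha),\sigma(\alpha)\pm r,\alpha)=1\}.$$
By Thm.~\ref{main}(d), the points of $Z_i^\pm$ with $r>0$ represent precisely the periodic solutions $\psi$ with $\psi_0(a)=\sigma(\alpha)\pm r$ and $z(\phi(\alpha),\psi)=i$. The points with $r=0$ are those with $\lambda_i(\alpha)=1$. The sets $Z_i^\pm$ are closed, and they are disjoint for different $i$.

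\begin{theorem}[bifurcation without transversality]\label{branch}
Suppose $(H_1$--$H_2)$ hold with $m=1$. Let $\alpha_-<\alpha_+$ satisfy $(\lambda_i(\alpha_-)-1)(\lambda_i(\alpha_+)-1)<0$. Then each of $Z_i^+$ and $Z_i^-$ has a component $C$ with the following properties:
\begin{itemize}
\item[(a)] $C$ meets $\{r\}\times(\alpha_-,\alpha_+)$ for $r=0$ and for all small $r>0$.
\item[(b)] $C$ is not compact, or it contains a point $(0,\alpha)$ with $\alpha\notin[\alpha_-,\alpha_+]$.
\end{itemize}
If $\phi(\alpha_\pm)$ are hyperbolic and their Morse indices differ by $n$, this applies to $n$ values of $i$.
\end{theorem}
\begin{proof}
Let $Z$ be the union of $Z_i^\pm$ and its mirror image under $r\mapsto-r$. This is a level set of a continuous function on $\R\times A$, and it separates the points $p_\pm:=(0,\alpha_\pm)$. By (A6), some component $\tilde C$ of $Z$ separates them. It meets the segment $[p_-,p_+]$ and is therefore symmetric. Its image $C$ under $(r,\alpha)\mapsto(|r|,\alpha)$ is a component of $Z_i^\pm$. Every path from $p_-$ to $p_+$ in $[0,\infty)\times A$ meets $C$.

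For small $r\ge0$, apply this to the polygon through $p_-$, $(r,\alpha_-)$, $(r,\alpha_+)$, $p_+$. Its first and last edges miss the closed set $Z$, which gives (a). If (b) failed, we could join $p_-$ to $p_+$ along the axis outside $(\alpha_-,\alpha_+)$ and around a rectangle enclosing $C$, without meeting $C$.
\end{proof}

\subsection{Necessity of total nonnegativity}
Let $\Omega$ again be any compact metric space. Consider a continuous kernel with \emph{positive principal minors}:
\begin{equation}\label{P}
 k\binom xx>0\quad\text{for every tuple $x$ of distinct points.}
\end{equation}
Every strictly positive definite kernel has this property.

\begin{theorem}[nonreal multipliers]\label{conv}
Suppose \eqref{P}. Assume that $k\binom xy<0$ for two $n$-tuples $x,y$ that can be joined by a path of $n$-tuples of distinct points. Then for every sufficiently large $\theta$ and every $\omega\in(0,\frac\pi2]$ there is a $\theta$-periodic sequence of positive functions $\beta_t\in C(\Omega)$ such that
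\begin{equation}\label{linide}
 v_{t+1}=\int_\Omega k(\cdot,y)\beta_t(y)v_t(y)\dd\mu(y)
\end{equation}
has the Floquet multipliers $e^{\pm\iota\omega}$.
\end{theorem}
\begin{proof}
(I) By \eqref{P} and uniform continuity, for all large $\theta$ we can pick tuples $x=x^0,x^1,\dots,x^{\theta-1}=y$ along the path with $k\binom{x^{t+1}}{x^t}>0$ for $t<\theta-1$. With $x^\theta:=x^0$ we obtain
\begin{equation}\label{cycle}
 \prod_{t=0}^{\theta-1}k\binom{x^{t+1}}{x^t}<0 .
\end{equation}
By \eqref{en}, this product equals $e_n$ for the measures $\nu_t=\sum_j\delta_{x_j^t}$.

Let $E$ be the set of all points occurring in the tuples, and let $N:=\#E$. Adding small masses, we find measures $\nu_t(1)$ with support exactly $E$ for which still $e_n<0$. If all eigenvalues of the period operator had nonnegative real part, their elementary symmetric function $e_n$ would be nonnegative. So the determinant $D$ has a zero with negative real part.

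(II) By (A4), there is a measure $\nu_t(0)$ with support $E$, independent of $t$, for which all zeros of $D$ are positive. Put $\nu_t(\tau):=(1-\tau)\nu_t(0)+\tau\nu_t(1)$ for $\tau\in[0,1]$. The matrix of $k$ on $E\times E$ is invertible, and all masses are positive. Hence the determinants $D_\tau$ are polynomials of degree exactly $N$, and all their zeros lie in a common disk $|z|<R$.

(III) Since $\mu$ has full support, each $\delta_e$, $e\in E$, is a weak$^*$ limit of measures with strictly positive continuous $\mu$-densities. Substitute these in $\nu_t(\tau)$. By \eqref{en}, the new determinants approximate $D_\tau(z)$ uniformly for $\tau\in[0,1]$ and $|z|\le R$. For a sufficiently good approximation they have exactly $N$ zeros in $|z|<R$ and none on $|z|=R$. All $N$ zeros lie in the sector $|\arg z|<\omega$ for $\tau=0$, whereas one has negative real part for $\tau=1$.

Zeros move continuously and avoid the origin. So for some $\tau$ there are zeros $\varrho e^{\pm\iota\omega}$ with $\varrho>0$. Take the corresponding densities as $\beta_0,\dots,\beta_{\theta-1}$, and multiply $\beta_0$ by $\varrho$.
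\end{proof}

\begin{corollary}[characterization]\label{iff}
Let $k>0$ be continuous on $[a,b]^2$ and satisfy \eqref{P}. Consider all IDEs \eqref{deq} with kernel $k_t=k$, of any period, whose growth functions satisfy $(H_2)$. The following are equivalent:
\begin{itemize}
\item[(a)] $k$ is totally nonnegative.
\item[(b)] All Floquet multipliers of periodic solutions are real.
\item[(c)] Condition \eqref{simple} holds whenever $1$ is a Floquet multiplier.
\item[(d)] For each equation and each $\alpha$, the set of $\theta$-periodic solutions admits a continuous injection into $\R$.
\end{itemize}
If instead $\Omega$ is a circle, or a compact subset of $\R^d$ with interior points and $d\ge2$, then (b)--(d) fail for every continuous kernel satisfying \eqref{P}.
\end{corollary}
\begin{proof}
Thm.~\ref{main} shows that (a) implies (b)--(d). If (a) fails, Thm.~\ref{conv} applies, because the increasing $n$-tuples form a convex set. It also applies on the other habitats. There two points can be exchanged along a path without colliding, as in Mairhuber's argument \cite{Mh}, and $k\binom{x_1,x_2}{x_2,x_1}<0$ by \eqref{P}.

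Take $\omega=\frac\pi2$. Then \eqref{linide} violates (b). Viewed as a $4\theta$-periodic equation, it has a plane of periodic solutions. This contradicts (c) and (d).
\end{proof}

\begin{remark}[short periods and monotonicity]
(1) For symmetric $k$ and $\theta\le2$, the multipliers of \eqref{linide} are real by self-adjointness. If $k$ is symmetric and real-analytic on $[a,b]^2$, satisfies \eqref{P} and is not TN, then $\theta=3$ already suffices. Indeed, let $k\binom xy<0$ for increasing tuples $x,y$. Then $k\binom x{\cdot}$ changes sign at an isolated zero on the segment from $x$ to $y$. Taking $x^0=x$ and $x^1,x^2$ close to this zero on either side gives \eqref{cycle}.

(2) The sign condition in $(H_2)$ cannot be dropped either. Take the Gau{\ss} kernel on $[-1,1]$ with Lebesgue measure, and $g(y,z)=cyz$. The linear operator has nonzero real eigenvalues, and by reflection they come in pairs $\pm\lambda$. For suitable $c$, condition \eqref{simple} therefore fails at period $2$.
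\end{remark}

\section{Applications}\label{sec5}

\subsection{Dispersal kernels}
The Laplace kernel $\frac\varrho2e^{-\varrho|x-y|}$ and the Gau{\ss} kernel $\frac{\varrho}{\sqrt\pi}e^{-\varrho^2(x-y)^2}$ are TN \cite{Ka} and satisfy \eqref{P}. The rank-two kernel $\cos(\pi\varrho(x-y))$ is positive and TN for $\varrho(b-a)<\frac12$. Total nonnegativity passes to subsets of $\Omega$ and does not involve $\mu$. So Thm.~\ref{main} covers fragmented habitats and all Nystr\"om discretizations with positive weights.

The Cauchy kernel $(1+(x-y)^2)^{-1}$ is analytic and strictly positive definite. It is not TN for $b-a>1$, since $\partial_x\partial_y\log k<0$ for $x-y>1$. Here positive growth rates of period $3$ can produce nonreal critical multipliers.

\subsection{Beverton--Holt equation}
Let $k>0$ be TN and Lipschitz on $[a,b]^2$, where $a<b$. Let $\beta_t\in C[a,b]$ be positive and $\theta$-periodic in $t$. For $\alpha>0$ and $u_t>-1$ consider
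\begin{equation}\label{BH}
 u_{t+1}=\alpha\int_a^bk(\cdot,y)\beta_t(y)\frac{u_t(y)}{1+u_t(y)}\dd y .
\end{equation}
The multipliers of the zero solution have the form $(\alpha/\alpha_i)^\theta$ with $\alpha_0<\alpha_1<\cdots$. Under \eqref{P} there are infinitely many, by (A2) and (A7). The local branches at the $\alpha_i$ are analyzed in \cite[Sect.~5.2]{AP} for symmetric kernels and spatially constant $\beta_t$, following numerical observations in \cite{VL}.

\begin{prop}[global branches]
For each $i\ge1$ and each sign, and for $i=0$ with the sign $+$, there is a connected set of $\theta$-periodic solutions of \eqref{BH} emanating from $(0,\alpha_i)$ that contains a solution for every $\alpha>\alpha_i$. Its members other than $(0,\alpha_i)$ satisfy $z(0,\phi)=i$ and $\pm\phi_0(a)>0$. In particular, there are at least $2i+1$ nonzero $\theta$-periodic solutions for $\alpha>\alpha_i$.
\end{prop}
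\begin{proof}
(I) Fix $\bar\alpha>\alpha_i$. Let $\phi$ be a periodic solution with $\alpha\le\bar\alpha$ such that no $\phi_t$ is negative everywhere. Put $v_t:=\phi_t/(1+\phi_t)<1$. Evaluating \eqref{BH} at a point where $\phi_{t+1}\ge0$ bounds the integral of the negative part of $v_t$ by a multiple of that of its positive part. So $\|v_t\|_{L^1}\le c$, where constants $c$ are independent of $\phi$ and $\alpha$. Consequently $\|\phi_t\|\le c\alpha$, the Lipschitz constant of $\phi_t$ is at most $c\bar\alpha$, and
$$\int_0^{(b-a)/2}\frac{\dd x}{\min(1+\phi_t)+c\bar\alpha x}\le\int_a^b\frac{\dd y}{1+\phi_t(y)}=\int_a^b(1-v_t)\dd y\le c .$$
Hence $\phi_t>-1+2\delta$ for some $\delta=\delta(\bar\alpha)\in(0,\frac12)$. It follows that $\|\phi_{t+1}\|\le c\alpha\delta^{-1}\|\phi_t\|$, so $\phi=0$ for small $\alpha$.

These bounds apply to the solutions in the statement. Indeed, if one $\phi_t$ is negative everywhere, then all are. In that case $-\phi_0$ is a strictly positive eigenfunction of the positive operator $T[0,\phi_0]$, so $z(0,\phi)=0$ and $\phi_0(a)<0$.

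(II) Replace $z/(1+z)$ by its tangent line for $z<-1+\delta$. Then $(H_1$--$H_2)$ hold with $m=1$ and $A=(0,\bar\alpha)$. The multiplier $\lambda_i(\alpha)$ equals $1$ only at $\alpha_i$. So Thm.~\ref{branch} gives a noncompact component $C$ of $Z_i^\pm$ through $(0,\alpha_i)$.

By (I), a solution on $C$ with all $\phi_t\ge-1+\delta$ satisfies $\phi_t>-1+2\delta$. These solutions thus form a nonempty, open and closed subset of $C$. Hence all of $C$ solves \eqref{BH}. By (I) again, $C$ is bounded and stays away from $\alpha=0$. Being closed and not compact, it contains solutions for all $\alpha\in(\alpha_i,\bar\alpha)$. Finally, take the union over $\bar\alpha$ of the resulting connected sets of solutions.
\end{proof}

\section{Concluding remarks and perspectives}
For totally nonnegative kernels and nondecreasing growth, every bifurcation of periodic solutions is a singularity of the scalar function $B$. Flip bifurcations and the Neimark--Sacker bifurcations of \cite{AP2} cannot occur. Since \eqref{shoot} is uniquely solvable with an invertible linearization, $B$ can be computed by continuation in $s$ without turning points. This detects isolated branches as well.

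The global reduction does not cover systems or nonmonotone growth such as Ricker's. For these, only Thm.~\ref{cross} applies. Cor.~\ref{iff} does not classify kernels violating \eqref{P}. We have also not determined the direction of the branches of \eqref{BH} at the $\alpha_i$, nor whether every bounded solution of \eqref{deq} converges to a periodic one.

\appendix
\section{Classical results}\label{appA}
\begin{itemize}
\item[(A1)] \emph{Fredholm theory} \cite{GGK}. Let $T$ have a continuous kernel $\kappa$ with respect to a finite measure $\nu$ on a compact metric space. Then $D(z)=\sum_n\frac{(-z)^n}{n!}\int\kappa\binom yy\dd\nu^n(y)$ is entire. Its zeros are the reciprocals of the nonzero eigenvalues of $T$, with order equal to algebraic multiplicity. The operator $D(z)(I-zT)^{-1}$ is entire and given by \eqref{minor}.
\item[(A2)] \emph{Composition formula} \cite{Ka}. If $\kappa(x,y)=\int k(x,\eta)l(\eta,y)\dd\nu(\eta)$, then
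$$\kappa\binom xy=\frac1{n!}\int k\binom x\eta\, l\binom\eta y\dd\nu^n(\eta).$$
In particular, compositions of TN kernels are TN.
\item[(A3)] \emph{TN matrices} \cite{GK,Pi10}. A TN matrix has real eigenvalues $\tilde\lambda_0\ge\tilde\lambda_1\ge\dots\ge0$. After deleting its last row and column, the eigenvalues $\lambda_j$ satisfy $\tilde\lambda_j\ge\lambda_j\ge\tilde\lambda_{j+1}$.
\item[(A4)] \emph{Fisher--Fuller theorem} \cite{FF}. If a real matrix $M$ has positive leading principal minors, then $MQ$ has only positive eigenvalues for some positive diagonal matrix $Q$.
\item[(A5)] \emph{Hadamard--L\'evy theorem} \cite{De}. A $C^1$-map between Banach spaces whose derivatives are invertible, with uniformly bounded inverses, is a diffeomorphism.
\item[(A6)] \emph{Components.} A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods (\v Sura-Bura's theorem). If a closed subset of the plane separates two points, then one of its components does \cite[Ch.~V]{Ne}.
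\item[(A7)] \emph{Oscillation kernels} \cite[Thm.~4.1]{Pi96}. A continuous TN kernel on $[a,b]^2$ satisfying \eqref{P} has, with respect to Lebesgue measure, infinitely many eigenvalues $\lambda_0>\lambda_1>\dots>0$. The eigenfunction for $\lambda_i$ has exactly $i$ sign changes.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AP} C.~Aarset, C.~P\"otzsche, \emph{Bifurcations in periodic integrodifference equations in $C(\Omega)$ I: Analytical results and applications}, arXiv:2006.14406 (2020)
\bibitem{AP2} C.~Aarset, C.~P\"otzsche, \emph{Bifurcations in periodic integrodifference equations in $C(\Omega)$ II: Discrete torus bifurcations}, Commun.\ Pure Appl.\ Anal.~\textbf{19} (2020), 1847--1874
\bibitem{AMG} R.~Alseidi, M.~Margaliot, J.~Garloff, \emph{On the spectral properties of nonsingular matrices that are strictly sign-regular for some order with applications to totally positive discrete-time systems}, arXiv:1810.11358 (2018)
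\bibitem{BF} P.~Brunovsk\'y, B.~Fiedler, \emph{Connecting orbits in scalar reaction diffusion equations}, Dynamics Reported~\textbf{1} (1988), 57--89
\bibitem{CR} M.G.~Crandall, P.H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J.\ Funct.\ Anal.~\textbf{8} (1971), 321--340
\bibitem{Da} E.N.~Dancer, \emph{On the structure of solutions of non-linear eigenvalue problems}, Indiana Univ.\ Math.\ J.~\textbf{23} (1974), 1069--1076
\bibitem{De} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985
\bibitem{FGJ} S.M.~Fallat, M.I.~Gekhtman, C.R.~Johnson, \emph{Spectral structures of irreducible totally nonnegative matrices}, SIAM J.\ Matrix Anal.\ Appl.~\textbf{22} (2000), 627--645
\bibitem{FF} M.E.~Fisher, A.T.~Fuller, \emph{On the stabilization of matrices and the convergence of linear iterative processes}, Proc.\ Cambridge Philos.\ Soc.~\textbf{54} (1958), 417--425
\bibitem{FR} G.~Fusco, C.~Rocha, \emph{A permutation related to the dynamics of a scalar parabolic PDE}, J.\ Differ.\ Equations~\textbf{91} (1991), 111--137
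\bibitem{GK} F.R.~Gantmacher, M.G.~Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002
\bibitem{GGK} I.~Gohberg, S.~Goldberg, N.~Krupnik, \emph{Traces and Determinants of Linear Operators}, Birkh\"auser, 2000
\bibitem{Go} W.~Govaerts, \emph{Numerical Methods for Bifurcations of Dynamical Equilibria}, SIAM, 2000
\bibitem{Ka} S.~Karlin, \emph{Total Positivity}, Stanford University Press, 1968
\bibitem{KS} M.~Kot, W.M.~Schaffer, \emph{Discrete-time growth-dispersal models}, Math.\ Biosci.~\textbf{80} (1986), 109--136
\bibitem{LSW} P.~Liu, J.~Shi, Y.~Wang, \emph{Imperfect transcritical and pitchfork bifurcations}, J.\ Funct.\ Anal.~\textbf{251} (2007), 573--600
\bibitem{LS} J.~L\'opez-G\'omez, J.C.~Sampedro, \emph{Global Leray--Schauder continuation for Fredholm operators}, arXiv:2512.08412 (2025)
\bibitem{Lu} F.~Lutscher, \emph{Integrodifference Equations in Spatial Ecology}, Springer, 2019
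\bibitem{Mh} J.C.~Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc.\ Amer.\ Math.\ Soc.~\textbf{7} (1956), 609--615
\bibitem{Ma} R.~Mandel, \emph{Global secondary bifurcation, symmetry breaking and period-doubling}, arXiv:1803.04903 (2018)
\bibitem{Ne} M.H.A.~Newman, \emph{Elements of the Topology of Plane Sets of Points} (2nd ed.), Cambridge University Press, 1951
\bibitem{Pi96} A.~Pinkus, \emph{Spectral properties of totally positive kernels and matrices}, in \emph{Total Positivity and Its Applications}, Kluwer (1996), 477--511
\bibitem{Pi10} A.~Pinkus, \emph{Totally Positive Matrices}, Cambridge University Press, 2010
\bibitem{Ra} P.H.~Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J.\ Funct.\ Anal.~\textbf{7} (1971), 487--513
\bibitem{VL} R.W.~Van Kirk, M.A.~Lewis, \emph{Integrodifference models for persistence in fragmented habitats}, Bull.\ Math.\ Biol.~\textbf{59} (1997), 107--137
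\end{thebibliography}
\end{document}
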